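\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dO}{d_{\Omega}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A converse to the doubling trick]{A converse to the doubling trick: order barriers for interpolation by arbitrary positive definite kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When the native space of a kernel is the Sobolev space $H^\sigma$, its interpolants are bounded in $H^\sigma$ whatever the position of the data sites, and Schaback's doubling trick gives convergence of order up to $2\sigma$. Recent work has carried this estimate to higher order norms, and has shown that these kernels cannot exceed the order $2\sigma$. This leaves open whether a kernel of some other kind could be equally stable and converge faster.

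We show that none can, if $d\ge2$ and $\sigma>d/2+1$. Any continuous, strictly positive definite kernel whose interpolants are uniformly bounded in $H^\sigma$ has saturation order exactly $2\sigma$, and its power function and collocation matrices obey the Sobolev bounds. No translation invariance and no knowledge of the native space is assumed. In every dimension, a single optimal error estimate in a norm of order $\sigma>d/2$, required only at quasi-uniform sites, already forces polynomial conditioning and a finite saturation order. This barrier is sharp: if an arbitrarily slowly growing factor is allowed, one radial basis function attains all rates in all Sobolev norms.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}
Every continuous, strictly positive definite kernel $K$ on a region $\Omega\subset\R^d$ solves the scattered data interpolation problem. Given a finite set $X\subset\Omega$ and a function $f$, exactly one element $I_Xf$ of $V_X=\mathrm{span}\{K(\cdot,x)\mid x\in X\}$ agrees with $f$ on $X$. The quality of the method is expressed by estimates
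\begin{equation}\label{estimate}
\|f-I_Xf\|_{H^\sigma(\Omega)}\le A\,h^{\beta-\sigma}\|f\|_{H^\beta(\Omega)},
\end{equation}
where $h$ is the fill distance of $X$. The usual theory starts from a particular kernel, most often a radial basis function (RBF), and finds a range of orders $\sigma,\beta$ for it. In this article the kernel is arbitrary, and we ask what a single estimate of the form (\ref{estimate}) forces.

One reason to ask is the steady effort to enlarge this range. Suppose the native space is $H^\tau$. Rough targets, with $d/2<\beta<\tau$, were treated in \cite{NWW06}. Smooth targets satisfying boundary conditions, with $\beta$ up to $2\tau$, were treated in \cite{Sch99,KSW}. Hangelbroek and Rieger \cite{HR} then passed to error norms of order $\sigma>\tau$; see \cite{HRW} for manifolds. For this class of kernels the order $2\tau$ is the end of the range \cite{SW,Wenzel}. But the proofs of that fact use the Sobolev structure of the native space, so they do not exclude a better kernel. On grids a better kernel exists: a fixed Gaussian interpolates on $h\mathbb Z^d$ with the optimal $L_2$ order for Sobolev classes of arbitrarily high smoothness \cite{HMNW}.

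A second reason is numerical. Schaback's uncertainty relation \cite{Sch95,Sch22} says that small errors come with ill-conditioned collocation matrices, and this is why \cite{HR} seeks to get the most out of a kernel of low smoothness. Ill-conditioning, however, is a property of a basis, and it can be circumvented by computing the interpolant differently \cite{FW}. Whether there is also an obstruction in the operator $I_X$ itself is a separate question. De Marchi and Schaback \cite{DS} proved that $I_X$ is stable for Sobolev kernels, and observed worse behavior in experiments with infinitely smooth ones.

\subsection{A converse to the doubling trick}
If the native space is $H^\sigma$, then the minimum norm property of interpolation gives
\begin{equation}\label{bounded}
\|I_Xf\|_{H^\sigma(\Omega)}\le A\|f\|_{H^\sigma(\Omega)}
\end{equation}
with no condition on the separation radius $q$ of $X$. Our main result, Theorem \ref{main}, goes in the opposite direction. Let $d\ge2$ and $\sigma>d/2+1$, and let $K$ be {\em any} kernel satisfying (\ref{bounded}) for all sufficiently dense $X$. Then its power function and collocation matrices satisfy
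$$
c\,\dist(x,X)^{\sigma-d/2}\le P_X(x)\le Ch^{\sigma-d/2},
\qquad
\lambda_{\min}(K_X)\ge c\,q^{2\sigma-d}.
$$
Moreover, the $L_2$ error is $O(h^{2\sigma})$ on the range of the integral operator of $K$, and it is $o(h^{2\sigma})$ on all quasi-uniform sets only for $f=0$. So the factor two in the doubling trick is dictated by stability, and no choice of kernel improves it.

Estimates like those of \cite{NWW06,HR} involve $q$, and take the form (\ref{estimate}) only for quasi-uniform sets. Theorem \ref{barrier} shows that this weaker property still has a price. If (\ref{estimate}) holds on quasi-uniform sets for one pair $\beta\ge\sigma>d/2$, then there is a finite $r$ such that $\lambda_{\min}(K_X)\ge cq^{r-d}$ for all $X$, and no nonzero function converges faster than $h^r$. In particular, no kernel does for scattered data what the Gaussian does for grids. Theorem \ref{universal} shows how narrowly this fails: for any $\omega$ with $\omega(h)\to\infty$ as $h\to0$, a single RBF satisfies (\ref{estimate}) with $A=C\omega(h)$ for all $\beta>d/2$ and $0\le\sigma\le\beta$, without boundary conditions.

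A general kernel has no Fourier transform, so the usual route to lower bounds is closed. We work with the power function directly, using two ideas. The first is that along a chain of stable point sets it can be halved only a bounded number of times, because a long chain would produce a large triangular array in a Hilbert space. The second is that a point near a flat configuration of sites can be moved from a very fine scale to the unit scale while its error functional turns through a bounded total angle. This fixes the exponent.

\subsection{Outline}
Section \ref{S:background} collects notation and background. Section \ref{S:refinement} shows that refining a quasi-uniform set reduces the power function by at most a constant factor.

Section \ref{S:quasi} converts this into eigenvalue bounds and saturation, and section \ref{SS:universal} constructs the RBF which almost breaks the barrier.

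Section \ref{S:arbitrary} treats arbitrary sites and proves the main result.

\section{Notation and Background}\label{S:background}
The letters $c$ and $C$ stand for positive constants which are independent of the point sets and the target function.

The region $\Omega$ is the closure of a bounded, connected Lipschitz domain in $\R^d$. A finite set $X\subset\Omega$ with at least two points has {\em fill distance} $h=\max_{x\in\Omega}\dist(x,X)$, {\em separation radius} $q=\frac12\min_{x\ne y\in X}|x-y|$ and {\em mesh ratio} $\rho=h/q$. Connectedness gives $q\le h$.

\smallskip
\paragraph{\bf Nets}
Let $\dO(x,y)$ be the length of a shortest path from $x$ to $y$ in $\Omega$. There is $\kappa\ge1$ with $|x-y|\le\dO(x,y)\le\kappa|x-y|$. We fix
$$\rho_0:=432\kappa .$$
A set is {\em $a$-separated} if $\dO(x,y)\ge a$ for any two of its points. It is an {\em $(a,b)$-net} if, in addition, every point of $\Omega$ is within $\dO$-distance $b$ of it. A maximal $t$-separated subset of $\Omega$ is a $(t,t)$-net, and a maximal $t$-separated subset of an $(a,b)$-net is a $(t,t+b)$-net.

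If $2b<\diam\,\Omega$, each point $z$ of an $(a,b)$-net has another within distance $2b$. To see this, take the site nearest to a point at distance slightly more than $b$ from $z$. Hence deleting one point leaves an $(a,3b)$-net.

\smallskip
\paragraph{\bf Sobolev spaces}
We write $L_2=L_2(\Omega)$, and $H^s$ for the restriction of $H^s(\R^d)$ to $\Omega$ with the quotient Hilbert norm. Stein's extension operator $E$ is bounded from $H^s$ to $H^s(\R^d)$ for all $s\ge0$ \cite[Chapter VI]{Stein}. The {\em zeros lemma} \cite{NWW05,ALT} states that if $\beta>d/2$, $h$ is small enough, and $u\in H^\beta$ vanishes on $X$, then
\begin{equation}\label{zeros}
\|u\|_{H^s}\le Ch^{\beta-s}\|u\|_{H^\beta},\qquad 0\le s\le\beta .
\end{equation}

\smallskip
\paragraph{\bf Kernels and power functions}
A {\em kernel} is a continuous symmetric function $K:\Omega\times\Omega\to\R$ all of whose collocation matrices $K_X=(K(x,y))_{x,y\in X}$ are positive definite. Its native space $\N$ is the Hilbert space of continuous functions with reproducing kernel $K$, and $I_X$ is the orthogonal projector of $\N$ onto $V_X$. See \cite{Wend}.

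For a closed set $S\subset\Omega$, let $G_S$ be the reproducing kernel of $\{u\in\N\mid u|_S=0\}$. The {\em power function} is $P_S(x)=G_S(x,x)^{1/2}$. It is continuous in $x$ and decreases as $S$ grows. When $P_S(x)>0$, put
$$\chi_{S,x}:=G_S(\cdot,x)/P_S(x)^2 .$$
For finite $S$ and $x\notin S$, this is the Lagrange function of $x$ in $V_{S\cup\{x\}}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
P_S(y)\ge|\chi_{S,x}(y)|\,P_S(x).
\end{equation}
Adding a point $y$ to $S$ projects out $G_S(\cdot,y)$, so if $P_S(x),P_S(y)>0$, then
\begin{equation}\label{update}
\frac{P_{S\cup\{y\}}(x)^2}{P_S(x)^2}
=1-\chi_{S,x}(y)\chi_{S,y}(x)
=\frac{P_{S\cup\{x\}}(y)^2}{P_S(y)^2}.
\end{equation}
For a point $x$ of a finite set $X$ we abbreviate
$$v_X(x):=P_{X\setminus\{x\}}(x),\qquad\text{so that}\qquad (K_X^{-1})_{x,x}=v_X(x)^{-2}.$$

Finally, we say interpolation is {\em saturated at order $r$} if $f=0$ is the only function in $C(\Omega)$ for which $\|f-I_Xf\|_{L_2}=o(h^r)$ along every sequence of sets with $h\to0$ and $\rho\le\rho_0$.

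\section{Power functions under refinement}\label{S:refinement}
In this section and the first part of the next, the kernel has the following property.

\begin{assumption}\label{A:quasi}
There are $\beta\ge\sigma>d/2$ and $A,h_0>0$ such that (\ref{estimate}) holds for every $f\in H^\beta$ and every finite $X\subset\Omega$ with $h\le h_0$ and $\rho\le\rho_0$.
\end{assumption}

Call a set {\em admissible at scale $t$} if it is a $(t/2,108t)$-net. Such a set has $q\ge t/(4\kappa)$ and $h\le108t$, so $\rho\le\rho_0$. We always take $t\le t_0$, where $t_0>0$ is small enough in terms of $\Omega$ and the constants in Assumption \ref{A:quasi}.

\begin{lemma}\label{stability}
There is $\Lambda\ge1$, depending only on $\Omega,\sigma,\beta$ and $A$, such that the following hold whenever $X$ is admissible at scale $t$ and $s\in V_X$.
\begin{enumerate}
\item[(a)] $\|s\|_{L_2}+t^\sigma\|s\|_{H^\sigma}\le\Lambda t^{d/2}\|s\|_{\ell_2(X)}$, and $t^{d/2}\|s\|_{\ell_2(X)}\le\Lambda\|s\|_{L_2}$.
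\item[(b)] $\|s\|_{\ell_2(Z)}\le\Lambda\|s\|_{\ell_2(X)}$ for every $t/2$-separated $Z\subset\Omega$.
\item[(c)] $|s(x)-s(y)|\le\frac12\|s\|_{\ell_2(X)}$ if $\dO(x,y)\le t/\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi$ be smooth, supported in the open unit ball, with $\psi(0)=1$. Put $f=\sum_{z\in X}s(z)\psi(4\kappa(\cdot-z)/t)$, so that $I_Xf=s$. The terms have disjoint supports. Hence $\|f\|_{H^j}\le Ct^{d/2-j}\|s\|_{\ell_2(X)}$ for integers $j\ge0$, and by interpolation for all real $j\ge0$. Applying (\ref{estimate}) and then (\ref{zeros}) to $f-s$ gives the first inequality in (a).

The function $\tilde s=(Es)(t\,\cdot)$ therefore satisfies
$$\|\tilde s\|_{L_2(\R^d)}\le Ct^{-d/2}\|s\|_{L_2},\qquad \|\tilde s\|_{H^\sigma(\R^d)}\le C\|s\|_{\ell_2(X)}.$$
Since $H^\sigma(\R^d)$ embeds in a H\"older space, (c) follows. Fix $\theta\in(0,1)$ with $\theta\sigma>d/2$. The points of $Z/t$ are uniformly separated, so summing local Sobolev embeddings gives
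$$
\|s\|_{\ell_2(Z)}\le C\|\tilde s\|_{H^{\theta\sigma}(\R^d)}
\le C\bigl(t^{-d/2}\|s\|_{L_2}\bigr)^{1-\theta}\|s\|_{\ell_2(X)}^{\theta}.
$$
This proves (b), and the choice $Z=X$ gives the second inequality in (a).
\end{proof}

The next lemma holds for every kernel. Its proof is the tree argument which shows that a Hilbert space contains no long triangular arrays; that argument goes back to James \cite{James}.

\begin{lemma}\label{chain}
Let $S_1\subset\dots\subset S_n$ be finite sets not containing $x$, with
$$P_{S_{j+1}}(x)^2\le\tfrac12P_{S_j}(x)^2,\qquad 1\le j<n.$$
Let $\|\cdot\|$ be a seminorm given by a semi-inner product on the span of the functions $\chi_{S_k,x}$. Suppose that $\|\chi_{S_k,x}\|\le a$ for all $k$, and that $|(u-I_{S_j}u)(x)|\le b\|u\|$ for all $j$ and all $u$ in this span. Then $n<2^{16a^2b^2+1}$.
\end{lemma}
\begin{proof}
Write $\chi_k=\chi_{S_k,x}$ and $\lambda_j(u)=(u-I_{S_j}u)(x)$. If $j\le k$, then $\chi_k$ vanishes on $S_j$, so $\lambda_j(\chi_k)=1$. If $j>k$, then $1-I_{S_j}$ maps $G_{S_k}(\cdot,x)$ to $G_{S_j}(\cdot,x)$, so
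$$\lambda_j(\chi_k)=P_{S_j}(x)^2/P_{S_k}(x)^2\le\tfrac12.$$

Let $2^L\le n$. For a dyadic block $J\subset\{1,\dots,2^L\}$, let $u_J$ be the mean of the $\chi_k$ with $k\in J$. If $J'$ and $J''$ are the lower and upper halves of $J$ and $j=\min J''$, then $\lambda_j(u_{J''}-u_{J'})\ge\frac12$. The parallelogram law gives
$$
\tfrac12\bigl(\|u_{J'}\|^2+\|u_{J''}\|^2\bigr)
=\|u_J\|^2+\tfrac14\|u_{J''}-u_{J'}\|^2
\ge\|u_J\|^2+\frac1{16b^2}.
$$
Passing $L$ times to the half with the larger norm, we arrive at some $\chi_k$ with $a^2\ge\|\chi_k\|^2\ge L/(16b^2)$.
\end{proof}

Lemma \ref{chain} limits the number of halvings, but it does not exclude a large drop caused by one point. To exclude that, we first prove a Harnack inequality.

\begin{lemma}\label{harnack}
Let $Y$ be a $(t,12t)$-net, and let $z,z'\in Y$ satisfy $\dO(z,z')\le Mt$. Then $v_Y(z)\le Cv_Y(z')$, where $C$ depends only on $M$, $\Lambda$ and $\Omega$.
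\end{lemma}
\begin{proof}
Call two sites {\em adjacent} if both are $\dO$-nearest sites to some $w\in\Omega$. Suppose first that $z\ne z'$ are adjacent, and let $W=Y\setminus\{z,z'\}$. Join $z$ to $w$ and $w$ to $z'$ by shortest paths. The resulting path has length at most $24t$. By the triangle inequality, each point $y$ on it has $z$ or $z'$ as a nearest site, so $y$ is at distance at least $t/2$ from $W$. Thus $W\cup\{y\}$ is admissible at scale $t$.

Lemma \ref{stability}(c) gives $\chi_{W,y}(y')\ge\frac12$ when $\dO(y,y')\le t/\Lambda$, and then $P_W(y')\ge\frac12P_W(y)$ by (\ref{CS}). Moving along the path and using (\ref{update}), we find
$$\frac{v_Y(z)}{v_Y(z')}=\frac{P_W(z)}{P_W(z')}\le2^{24\Lambda+1}.$$

In general, a shortest path from $z$ to $z'$ is covered by the closed Voronoi cells of sites within distance $(M+12)t$ of $z$. The number of these sites is bounded by a volume comparison. Since the path is connected, a chain of adjacent ones leads from $z$ to $z'$.
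\end{proof}

\begin{lemma}\label{onestep}
There is $c_1>0$, depending only on $\Lambda$ and $\Omega$, such that
$$v_T(x)\ge c_1v_{T\setminus\{y\}}(x)$$
for every $(t,4t)$-net $T$ and all distinct $x,y\in T$.
\end{lemma}
\begin{proof}
The set $Y=T\setminus\{x\}$ is a $(t,12t)$-net. For $z\in Y$, put $S_z=Y\setminus\{z\}$. By (\ref{update}),
$$
\theta(z):=\frac{v_T(x)}{v_{T\setminus\{z\}}(x)}=\frac{v_T(z)}{v_Y(z)},
\qquad
1-\theta(z)^2=\chi_{S_z,z}(x)\,\chi_{S_z,x}(z).
$$
The functions $\chi_{S_z,z}$ form the Lagrange basis of $V_Y$, so Lemma \ref{stability}(b) with $Z=\{x\}$ gives $\sum_{z\in Y}\chi_{S_z,z}(x)^2\le\Lambda^2$. The same lemma, applied to the set $T\setminus\{z\}$, gives $|\chi_{S_z,x}(z)|\le\Lambda$. Hence
$$\sum_{z\in Y}\bigl(1-\theta(z)^2\bigr)^2\le\Lambda^4,$$
and at most $4\Lambda^4$ sites have $\theta(z)^2\le\frac12$.

Since $t_0$ is small, we can mark $\lfloor4\Lambda^4\rfloor+1$ points, at spacing $25t$, on a shortest path starting from $y$. Their nearest sites in $Y$ are distinct, so one of these sites has $\theta(z)^2>\frac12$. Lemma \ref{harnack}, applied to both $T$ and $Y$, gives $\theta(y)\ge c\,\theta(z)$.
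\end{proof}

\begin{proposition}\label{refine}
There is $\vartheta\in(0,1)$, depending only on $\Lambda$ and $\Omega$, with the following property. If $Z$ is a $(t,2t)$-net, $L\ge1$ is an integer, and $Z'\supset Z$ is $2^{-L}t$-separated, then
$$v_{Z'}(x)\ge\vartheta^Lv_Z(x)\qquad\text{for all }x\in Z.$$
\end{proposition}
\begin{proof}
Enlarging $Z'$ decreases the left side, so we may assume $Z'$ is maximal. Let $t_l=2^{-l}t$ and $Z_0=Z$. For $1\le l\le L$, let $Z_l$ be a maximal $t_l$-separated subset of $Z'$ containing $Z_{l-1}$. Then $Z_L=Z'$, and each $Z_l$ is a $(t_l,2t_l)$-net. It suffices to prove $v_{Z_l}(x)\ge\vartheta v_{Z_{l-1}}(x)$.

Pass from $Z_{l-1}$ to $Z_l$ by adding one point at a time. Every set that arises is a $(t_l,4t_l)$-net. Let $T_1=Z_{l-1}$, and let $T_{j+1}$ be the first of these sets with $v_{T_{j+1}}(x)^2\le\frac12v_{T_j}(x)^2$, as long as there is one. Say the process stops at $T_n$. By Lemma \ref{onestep}, $v_{T_{j+1}}(x)^2\ge\frac12c_1^2v_{T_j}(x)^2$. Therefore
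$$v_{Z_l}(x)^2\ge\tfrac12\bigl(\tfrac12c_1^2\bigr)^{n-1}v_{Z_{l-1}}(x)^2 .$$
Now apply Lemma \ref{chain} to the sets $S_j=T_j\setminus\{x\}$ and the seminorm $\|\cdot\|_{\ell_2(Z_l)}$. By Lemma \ref{stability}(b), its hypotheses hold with $a=\Lambda$ and $b=1+\Lambda$. So $n$ is bounded in terms of $\Lambda$.
\end{proof}

\section{Interpolation at quasi-uniform sites}\label{S:quasi}

\subsection{Eigenvalues and saturation}
The uncertainty relation \cite{Sch95} is the inequality $\lambda_{\min}(K_X)\le\min_{x\in X}v_X(x)^2$. We show that it can be reversed for kernels satisfying Assumption \ref{A:quasi}.

The tool is the paving theorem of Marcus, Spielman and Srivastava \cite[Corollary 1.5]{MSS}. It states that if finitely many vectors satisfy $\sum_ju_ju_j^*=I$ and $|u_j|^2\le D$, then for each $N$ they can be split into $N$ classes $S$ with
$$\Bigl\|\sum_{j\in S}u_ju_j^*\Bigr\|\le(N^{-1/2}+D^{1/2})^2.$$
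By appending short vectors, the same holds if only $\sum_ju_ju_j^*\le I$. Here and below, matrix norms are spectral norms.

\begin{lemma}\label{paving}
Let $M$ be a positive definite matrix indexed by a disjoint union $J=J_1\cup J_2$, and let $\Lambda\ge1$. Suppose $\|M_{J\setminus S,S}\|\le\Lambda\|M_{S,S}\|$ whenever $S\subset J_1$ or $S\subset J_2$. Then $\|M\|\le C\Lambda^2\max_jM_{j,j}$, with an absolute constant $C$.
\end{lemma}
\begin{proof}
Assume $\|M\|=1$, and put $D=\max_jM_{j,j}$. Write $M$ as a Gram matrix, apply the paving theorem, and intersect the classes with $J_1$ and $J_2$. This gives at most $2N$ classes $S$, each with $\|M_{S,S}\|\le2/N+2D$. Splitting $M$ into blocks of columns,
$$1=\|M\|^2\le\sum_S\|M_{J,S}\|^2\le2N\cdot2\Lambda^2\,(2/N+2D)^2 .$$
Thus $1\le4\Lambda N^{-1/2}+4\Lambda N^{1/2}D$. Take $N=\lceil64\Lambda^2\rceil$.
\end{proof}

The second part of the next result follows the approach of \cite{SW,Wenzel}, in which an eigenvalue bound shows that the coefficients of the interpolant tend to zero.

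\begin{proposition}\label{eigen}
Suppose $K$ satisfies Assumption \ref{A:quasi}.
\begin{enumerate}
\item[(a)] Every $(t,t)$-net $Z$ with $t\le t_0$ satisfies $\lambda_{\min}(K_Z)\ge c\min_{x\in Z}v_Z(x)^2$.
\item[(b)] If $r>d$ and $\lambda_{\min}(K_X)\ge cq^{r-d}$ for all $X$, then interpolation is saturated at order $r$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Z$ be a $(t,t)$-net, let $Z_1$ be a maximal $3t$-separated subset, and put $Z_2=Z\setminus Z_1$. Each point of $Z_1$ has another point of $Z$ within distance $2t$, and that point lies in $Z_2$. So both $Z_1$ and $Z_2$ are $(t,4t)$-nets.

(a) Let $M=K_Z^{-1}$. If $S$ lies in $Z_1$ or in $Z_2$, then $S'=Z\setminus S$ is admissible at scale $t$. From $MK_Z=I$ we get
$$M_{S,S'}=-M_{S,S}\,(K_Z)_{S,S'}K_{S'}^{-1}.$$
The matrix $(K_Z)_{S,S'}K_{S'}^{-1}$ maps data on $S'$ to the values of their interpolant on $S$. By Lemma \ref{stability}(b), its norm is at most $\Lambda$. Lemma \ref{paving} now gives $\|M\|\le C\max_xv_Z(x)^{-2}$.

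(b) Suppose the error for $f$ is $o(h^r)$, and let $t\to0$. The function $s=I_{Z_1}f-I_{Z_2}f$ lies in $V_Z$, and $\|s\|_{L_2}=o(t^r)$. Let $a$ be its coefficient vector in the basis $K(\cdot,z)$. By Lemma \ref{stability}(a),
$$
\|a\|_{\ell_1}\le(\#Z)^{1/2}\lambda_{\min}(K_Z)^{-1}\|s\|_{\ell_2(Z)}
\le Ct^{-d/2}\,t^{d-r}\,t^{-d/2}\|s\|_{L_2}\to0 .
$$
Since $Z_1$ and $Z_2$ are disjoint, $a|_{Z_1}$ is the coefficient vector of $I_{Z_1}f$. Hence $I_{Z_1}f\to0$ uniformly. It also tends to $f$ in $L_2$, so $f=0$.
\end{proof}

\subsection{Main result for quasi-uniform sites}

\begin{theorem}\label{barrier}
Suppose $K$ satisfies Assumption \ref{A:quasi}. Then there is $r>d$, depending only on $\Omega,\sigma,\beta$ and $A$, such that
$$\lambda_{\min}(K_X)\ge cq^{r-d}\qquad\text{for every finite }X\subset\Omega,$$
and interpolation is saturated at order $r$. In particular, an estimate of the form (\ref{estimate}), with orders $0\le\sigma'\le\beta'$ in place of $\sigma,\beta$, can hold on all sufficiently dense sets with $\rho\le\rho_0$ only if $\beta'\le r+d/2$.
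\end{theorem}
\begin{proof}
The $t_0$-separated sets have bounded cardinality, and those of a given cardinality form a compact family. Since $v_Z(x)^2=\det K_Z/\det K_{Z\setminus\{x\}}$ is positive and continuous in the sites, there is $c_0>0$ with $v_Z(x)\ge c_0$ for all such $Z$ and all $x\in Z$.

Given $X$, let $L\ge1$ be the least integer with $t:=2^{-L}t_0\le2q$, so that $t\ge cq$. Extend $X$ to a $(t,t)$-net $Z'$. Each $x\in Z'$ lies in a maximal $t_0$-separated subset $Z$ of $Z'$, which is a $(t_0,2t_0)$-net. Proposition \ref{refine} gives
$$v_{Z'}(x)^2\ge c_0^2\vartheta^{2L}=c\,t^{r-d},\qquad r:=d+2\log_2(1/\vartheta).$$
Since $\lambda_{\min}(K_X)\ge\lambda_{\min}(K_{Z'})$, both conclusions follow from Proposition \ref{eigen}.

An estimate with orders $\sigma',\beta'$ gives an $L_2$ error $O(h^{\beta'-d/2})$ for every smooth $f$. This is immediate if $\sigma'\le d/2$, and follows from (\ref{zeros}) otherwise. Hence $\beta'-d/2\le r$.
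\end{proof}

\begin{example}
Suppose $K$ is $C^\infty$ near a single point $(x,x)$, with $x$ interior to $\Omega$. Testing $K_X$ on a $k$th order difference shows that $\lambda_{\min}(K_X)\le C_kq^{2k}$ for $k+1$ equally spaced collinear points near $x$. So $K$ fails Assumption \ref{A:quasi} for every $\beta\ge\sigma>d/2$. More generally, if $\lambda_{\min}(K_X)$ decays faster than every power of $q$ along even one sequence of sets, then no change of basis can restore the estimates (\ref{estimate}) with $\sigma>d/2$: they fail for the exact interpolant.
\end{example}

\subsection{An RBF which almost breaks the barrier}\label{SS:universal}
Theorem \ref{barrier} becomes false if the constant $A$ is allowed to grow, however slowly.

\begin{theorem}\label{universal}
Let $\omega:(0,\infty)\to[1,\infty)$ satisfy $\omega(h)\to\infty$ as $h\to0$. There is a strictly positive definite, radial $\phi\in C^\infty(\R^d)$ with the following property. For every region $\Omega$ as above, every $\rho_1\ge1$, every $\beta>d/2$ and every $\sigma\in[0,\beta]$, interpolation with $K(x,y)=\phi(x-y)$ satisfies
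$$\|f-I_Xf\|_{H^\sigma}\le C\,\omega(h)\,h^{\beta-\sigma}\|f\|_{H^\beta}$$
for all $f\in H^\beta$ and all sufficiently dense $X\subset\Omega$ with $\rho\le\rho_1$.
\end{theorem}
\begin{proof}
The constants in the zeros lemma \cite[Theorem 2.12]{NWW05} depend on the region only through its cone parameters. So for each integer $k\ge1$ there is $A_k\ge1$ with the following property. If $\Omega$ satisfies an interior cone condition with radius and angle $1/k$, if $h\le1/A_k$, and if $u\in H^k(\R^d)$ vanishes on $X$, then
\begin{equation}\label{zerosk}
\|u\|_{W_2^j(\Omega)}\le A_kh^{k-j}\bigl\||\xi|^k\widehat u\bigr\|_{L_2(\R^d)}
\qquad\text{for integers }0\le j<k-1-d/2 .
\end{equation}
Choose $R_1\ge1$ and $R_{k+1}\ge2R_k$ so large that $h\le k/R_k$ implies both $h\le1/A_k$ and $\omega(h)\ge A_kk^k$. Define
$$\widehat\phi(\xi):=\prod_{j\ge1}\bigl(1+|\xi|^2/R_j^2\bigr)^{-1}.$$
This function is positive and decays faster than any power, so $\phi$ is smooth and strictly positive definite. With $\pi_k=R_1\cdots R_k$ and $\pi_0=1$, put
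$$w(t):=\prod_{j\ge1}\max(1,t/R_j)=\max_{k\ge0}\,t^k/\pi_k .$$
Since $\prod_{i\ge0}(1+4^{-i})^2<8$, we have $w(|\xi|)^2\le1/\widehat\phi(\xi)\le8w(|\xi|)^2$. So the native norm of $\phi$ on $\R^d$ is equivalent to $\|w\widehat u\|_{L_2(\R^d)}$.

Extend $f$ to $\R^d$ with the same norm. By \cite[Theorem 3.4]{NWW06}, there is a function $g$ with $g|_X=f|_X$ and $\|g\|_{H^\beta(\R^d)}\le C\|f\|_{H^\beta}$, whose spectrum lies in the ball of radius $R=\kappa_\beta/q$. Here $\kappa_\beta$ depends only on $\beta$ and $d$. Let $n=\lceil\beta\rceil$, and choose $k$ with $R_k\le R<R_{k+1}$.

As $h\to0$ we have $k\to\infty$. So we may assume that $k>n+1+d/2$, that $k\ge\kappa_\beta\rho_1$, and that $\Omega$ satisfies the cone condition with parameters $1/k$. Then $hR\le k$, and therefore $h\le k/R_k$.

The function $w(t)t^{-\beta}$ is nondecreasing for $t\ge R_n$, and $w(R)=R^k/\pi_k$. Hence
$$w(t)\le\max(t,R_n)^\beta R^{k-\beta}/\pi_k\qquad\text{for }t\le R .$$
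The function $u=g-I_Xg$ has native norm at most that of $g$. Thus, with $C$ independent of $k$,
$$
\bigl\||\xi|^k\widehat u\bigr\|_{L_2(\R^d)}
\le\pi_k\|w\widehat u\|_{L_2(\R^d)}
\le C\pi_k\|w\widehat g\|_{L_2(\R^d)}
\le CR^{k-\beta}\|f\|_{H^\beta}.
$$
By (\ref{zerosk}), for $j=0$ and $j=n$,
$$\|u\|_{W_2^j(\Omega)}\le CA_k(hR)^{k-\beta}h^{\beta-j}\|f\|_{H^\beta}\le C\omega(h)h^{\beta-j}\|f\|_{H^\beta}.$$
Interpolating between these two orders bounds $\|u\|_{H^\sigma}$. Finally, $f-I_Xf=(f-g)+u$, and (\ref{zeros}) applies to $f-g$.
\end{proof}

\section{Interpolation at arbitrary sites}\label{S:arbitrary}
The proof of Theorem \ref{barrier} gives only a crude value of $r$. We now remove the restriction on the mesh ratio and find the exact value.

\begin{assumption}\label{A:all}
The dimension is $d\ge2$. There are $\sigma>d/2+1$, $A\ge1$ and $h_0>0$ such that (\ref{bounded}) holds for every $f\in H^\sigma$ and every finite $X\subset\Omega$ with $h\le h_0$.
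\end{assumption}

This implies Assumption \ref{A:quasi} with $\beta=\sigma$, so the preceding results are available. Throughout the section,
$$\nu:=\sigma-d/2>1,$$
and we fix an integer $k>\nu$ and an exponent $0<\alpha<\min(1,\nu-1)$.

Each $x\in\Omega$ is the vertex of a closed cone in $\Omega$ with unit axis $e_x$, half-angle $\theta_0\in(0,\pi/2)$ and radius $R_0$. We take $R_0\le1$ with $8R_0<\min(h_0,\diam\,\Omega)$. Call a closed set {\em fine} if its fill distance is less than $h_0$. If a set has fill distance at most $R_0$, then removing its points in an open ball $B(x,2R_0)$ leaves fill distance at most $7R_0$, so the remaining set is fine.

\subsection{Comparison with the Sobolev power function}
For a closed set $S\subset\Omega$, let $H_S=\{u\in H^\sigma\mid u|_S=0\}$. Write $\|\lambda\|_S$ for the norm of a functional $\lambda$ in the Hilbert space dual to $H_S$. The power function of $H^\sigma$ is $p_S(x):=\|\delta_x\|_S$. A bump function and the Sobolev embedding give
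\begin{equation}\label{bump}
c\,\dist(x,S)^\nu\le p_S(x)\le C .
\end{equation}
For a unit vector $a$ and $u\in H^\sigma(\R^d)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{difference}
\Bigl|\sum_{i=0}^k(-1)^i\binom ki u(y+i\eps a)\Bigr|
\le C\int_{\R^d}\min(1,\eps|\xi|)^k|\widehat u(\xi)|\,\dif\xi
\le C\eps^\nu\|u\|_{H^\sigma(\R^d)} .
\end{equation}
For fixed $u$ the left side is $o(\eps^\nu)$, uniformly in $y$, because test functions are dense.

Our aim is to control the ratio
$$\gamma_S(x):=P_S(x)/p_S(x),\qquad x\notin S .$$
The first lemma says that it changes little when the normalized functional $\delta_x/p_S(x)$ changes little.

\begin{lemma}\label{angle}
Let $S$ be a fine closed set, and let $x,y\in\Omega\setminus S$.
\begin{enumerate}
\item[(a)] $P_S(x)>0$, and $\chi_{S,x}\in H_S$ with $\|\chi_{S,x}\|_{H^\sigma}\le A/p_S(x)$.
\item[(b)] If $\dist(x,S)\ge\ell>0$, then $P_S(x)\ge c_\ell>0$, with $c_\ell$ independent of $S$ and $x$.
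\item[(c)] If $\|\delta_x/p_S(x)-\delta_y/p_S(y)\|_S\le1/(2A)$, then $\frac12\gamma_S(x)\le\gamma_S(y)\le2\gamma_S(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take increasing finite subsets $S_n$ of $S$ whose union is dense in $S$. We may assume they are all fine. The corresponding projectors in $\N$ converge strongly, so $G_{S_n}\to G_S$ pointwise. Choose $u\in H_S$ with $u(x)=1$ and $\|u\|_{H^\sigma}=1/p_S(x)$. Then $\chi_{S_n,x}=I_{S_n\cup\{x\}}u$ has norm at most $A/p_S(x)$ in $H^\sigma$. Also, the functionals $f\mapsto(f-I_{S_n}f)(x)$ are uniformly bounded on $H^\sigma$.

If the positive numbers $P_{S_n}(x)$ tended to zero, a subsequence would violate Lemma \ref{chain} for the $H^\sigma$ norm. So $P_S(x)>0$, and $\chi_{S_n,x}\to\chi_{S,x}$ pointwise. Weak compactness in $H^\sigma$ gives the norm bound.

(b) Otherwise there are sets $S_n$ and points $x_n\to x_*$ with $\dist(x_n,S_n)\ge\ell$ and $P_{S_n}(x_n)\to0$. For large $n$, the set $S_n$ lies in the fine set $S_*=\Omega\setminus B(x_*,\min(\ell/2,R_0))$. Then $P_{S_n}(x_n)\ge P_{S_*}(x_n)\to P_{S_*}(x_*)>0$, a contradiction.

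(c) The function $p_S(x)\chi_{S,x}\in H_S$ has norm at most $A$, and $\delta_x/p_S(x)$ takes the value $1$ on it. So $\delta_y/p_S(y)$ takes a value of at least $\frac12$, which means $\chi_{S,x}(y)\ge p_S(y)/(2p_S(x))$. By (\ref{CS}), $\gamma_S(y)\ge\frac12\gamma_S(x)$. The other inequality follows by symmetry.
\end{proof}

We apply (c) repeatedly along a segment. The important feature of the next lemma is that the number of steps does not depend on $p_S(y)$, which may be arbitrarily small.

\begin{lemma}\label{segment}
Let $S$ be a fine closed set, $y\in\Omega\setminus S$, and $b$ a unit vector such that $y_s=y+sb\in\Omega$ for $0\le s\le\ell$. Define functionals
$$\lambda_s(u):=\int_0^1b\cdot\nabla u(y+\theta sb)\,\dif\theta .$$
Suppose there are $m,B>0$ such that, for all $s,s'\in[0,\ell]$,
$$\|\lambda_s\|_{S\cup\{y\}}\ge m,\qquad\|\lambda_s-\lambda_{s'}\|_S\le Bm\,(|s-s'|/\ell)^\alpha .$$
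Then $C^{-1}\le\gamma_S(y_\ell)/\gamma_S(y)\le C$, where $C$ depends only on $A$, $B$ and $\alpha$.
\end{lemma}
\begin{proof}
We have $\delta_{y_s}=\delta_y+s\lambda_s$. Testing on $H_{S\cup\{y\}}$ gives $\|\delta_{y_s}\|_S\ge sm$. In particular, no $y_s$ lies in $S$.

Divide $[0,\ell]$ into $N$ equal intervals, where $BN^{-\alpha}\le1/(16A)$. On one such interval $J$, with left endpoint $s_0$, put $\mu_s=\delta_y+s\lambda_{s_0}$. Then
$$\|\delta_{y_s}-\mu_s\|_S\le\frac{sm}{16A}\le\frac{\|\delta_{y_s}\|_S}{16A},\qquad s\in J .$$
So $\mu_s$ is nonzero on $H_S$, and the unit vectors in the directions of $\delta_{y_s}$ and $\mu_s$ differ by at most $1/(8A)$.

The functional $\mu_s$ moves along a straight line in a Hilbert space. Its direction therefore moves monotonically along an arc of length at most $\pi$. We can thus cut $J$ into at most $\lceil4\pi A\rceil$ pieces, on each of which this direction moves by at most $1/(4A)$. Lemma \ref{angle}(c) applies to the endpoints of each piece, and the claim follows with $C=2^{N\lceil4\pi A\rceil}$.
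\end{proof}

\begin{lemma}\label{flat}
Let $S$ be a fine closed set, $y\in\Omega\setminus S$, and let $n,b$ be unit vectors with $n\cdot b\ge\sin\theta_0$. Suppose that $S\cap B(y,R_0)$ lies in the hyperplane through $y$ with normal $n$, and that the segment from $y$ to $y+\frac12R_0b$ lies in $\Omega$. Then $c\le\gamma_S(y)\le C$, with constants independent of $S$, $y$, $n$ and $b$.
\end{lemma}
\begin{proof}
Let $\psi$ be a fixed smooth function supported in $B(0,R_0)$ and equal to $1$ on $B(0,R_0/2)$. The function $u(w)=n\cdot(w-y)\,\psi(w-y)$ lies in $H_{S\cup\{y\}}$ and has bounded norm. It satisfies $\lambda_s(u)=n\cdot b$ for $0\le s\le\ell:=R_0/2$. Together with the embedding $H^\sigma(\R^d)\subset C^{1,\alpha}(\R^d)$, this shows that Lemma \ref{segment} applies with fixed $m$ and $B$.

The endpoint $y_\ell$ is at distance at least $\frac12R_0\sin\theta_0$ from $S$. By (\ref{bump}), Lemma \ref{angle}(b) and the boundedness of $K$, the ratio $\gamma_S(y_\ell)$ is bounded above and below.
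\end{proof}

\subsection{Main result for arbitrary sites}

\begin{theorem}\label{main}
Suppose $K$ satisfies Assumption \ref{A:all}. Then the following hold.
\begin{enumerate}
\item[(a)] For every finite $X\subset\Omega$ and every $x\in\Omega$,
$$c\,\dist(x,X)^{\sigma-d/2}\le P_X(x)\le Ch^{\sigma-d/2}.$$
\item[(b)] For every finite $X\subset\Omega$, $\lambda_{\min}(K_X)\ge cq^{2\sigma-d}$.
\item[(c)] If $f=\int_\Omega K(\cdot,y)g(y)\,\dif y$ with $g\in L_2$, then for sufficiently dense $X$,
$$\|f-I_Xf\|_{H^s}\le Ch^{2\sigma-s}\|g\|_{L_2},\qquad0\le s<\sigma .$$
\item[(d)] Interpolation is saturated at order $2\sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
{\em Step 1: the upper bound in (a).}
Since $P_X$ is bounded, we may assume $h$ is small. Put $t=\kappa h$, and let $Z$ be a maximal $t$-separated subset of $X\cup\{x\}$ containing $x$. It is a $(t,2t)$-net, and $P_X(x)\le v_Z(x)$. Fix $L$ with $2^L\ge2k$, and set
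$$\eps=2^{-L}t,\qquad\Gamma=\{x+i\eps e_x\mid1\le i\le k\}.$$
Then $Z\cup\Gamma$ is $\eps$-separated, so Proposition \ref{refine} gives $v_Z(x)\le Cv_{Z\cup\Gamma}(x)$.

Let $S=\Gamma\cup(Z\setminus B(x,2R_0))$. Because $d\ge2$, there is a unit vector $n\perp e_x$. Lemma \ref{flat} applies at $x$ with $b=\cos\theta_0\,e_x+\sin\theta_0\,n$. Moreover, $p_S(x)\le C\eps^\nu$ by (\ref{difference}). Hence
$$P_X(x)\le Cv_{Z\cup\Gamma}(x)\le CP_S(x)\le Cp_S(x)\le Ch^\nu .$$

\smallskip
\noindent{\em Step 2: the lower bound in (a).}
We place a flat set near $x$, where Lemma \ref{flat} gives a lower bound at all fine scales. We then show that the sites $X$ do not affect the finest scales, and use Lemma \ref{segment} to carry the bound back to $x$.

Let $x\notin X$, and put
$$\delta=\min(\dist(x,X),R_0),\qquad e=e_x,\qquad z=x+\tfrac14\delta e,\qquad\eta=\tfrac18\sin\theta_0 .$$
The closed ball of radius $\eta\delta$ about $z$ lies in the cone at $x$. Choose a unit vector $a\perp e$, and for small $\eps>0$ put
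$$\Gamma=\{z+sa\mid0\le s\le\eta\delta\},\qquad y=z-\eps a .$$
Let $X_0$ be a finite fine set disjoint from $B(x,2R_0)$, and let $S=X_0\cup\Gamma$. Lemma \ref{flat} with $n=b=e$ gives
\begin{equation}\label{start}
\gamma_S(y)\ge c,
\end{equation}
uniformly in $x$, $\delta$ and $\eps$.

Let $U_0\subset\{w\mid|w|\le\eta,\ w\cdot e\ge\eta/2\}$ be a finite set on which no nonzero polynomial of degree less than $\sigma$ vanishes. We take it to be a rotated copy of one fixed set. Put $U=z+\delta U_0$ and $S'=S\cup U\cup X$. We claim that
\begin{equation}\label{screening}
P_{S'}(y)/P_S(y)\to1\qquad\text{as }\eps\to0 .
\end{equation}
Since $S'\setminus S$ is finite, it is enough to add one point $w\in S'\setminus T$ to a set $T$ with $S\subset T\subset S'$. By (\ref{update}), this multiplies $P_T(y)^2$ by $1-\chi_{T,w}(y)\chi_{T,y}(w)$. By Lemma \ref{angle}(a), $\chi_{T,w}$ is an element of $H^\sigma$ which vanishes on $\Gamma$, and it does not depend on $\eps$. So $\chi_{T,w}(y)=o(\eps^\nu)$ by the remark after (\ref{difference}). On the other hand, $\dist(y,T)=\eps$ for small $\eps$, so Lemma \ref{angle}(a) and (\ref{bump}) give $|\chi_{T,y}(w)|\le C\eps^{-\nu}$. This proves (\ref{screening}).

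Since $p_{S'}\le p_S$, (\ref{start}) and (\ref{screening}) allow us to fix $\eps<\eta\delta$ with $\gamma_{S'}(y)\ge c/2$. The choice of $\eps$ depends on $X$, but no constant below depends on $\eps$.

We now verify the hypotheses of Lemma \ref{segment} for $S'$ and the segment from $y$ to $x$. Its length $\ell$ is comparable to $\delta$, and its direction $b$ satisfies $-e\cdot b\ge\frac12$. Take a smooth function $\psi$, fixed up to rotation, which equals $1$ on $\{|w|\le\frac13,\ w\cdot e\le0\}$ and is supported in $\{|w|<\frac12,\ w\cdot e<\eta/2\}$. The function
$$u(w)=-e\cdot(w-z)\,\psi\bigl((w-z)/\delta\bigr)$$
vanishes on $\Gamma\cup\{y\}$ because of its first factor, and on $X_0\cup U\cup X$ because of its second. It satisfies $\lambda_s(u)\ge\frac12$ and $\|u\|_{H^\sigma}\le C\delta^{1-\nu}$. So the first hypothesis holds with $m=c\delta^{\nu-1}$.

For the second, let $u\in H^\sigma(\R^d)$ vanish on $U$. Then $\tilde u=u(z+\delta\,\cdot)$ vanishes on $U_0$. On the unit ball $B_1$, the Sobolev embedding and the Bramble--Hilbert lemma give
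$$\|\tilde u\|_{C^{1,\alpha}(B_1)}\le C\inf_{\deg p<\sigma}\|\tilde u-p\|_{H^\sigma(B_1)}\le C\delta^\nu\|u\|_{H^\sigma(\R^d)} .$$
Hence $\|\lambda_s-\lambda_{s'}\|_{S'}\le C\delta^{\nu-1}(|s-s'|/\delta)^\alpha$, and the second hypothesis holds with a fixed $B$.

Lemma \ref{segment} gives $\gamma_{S'}(x)\ge c$. Since $\dist(x,S')\ge\delta/4$, we conclude from (\ref{bump}) that
$$P_X(x)\ge P_{S'}(x)\ge c\,p_{S'}(x)\ge c\delta^\nu\ge c\,\dist(x,X)^\nu .$$

\smallskip
\noindent{\em Step 3: parts (b) and (d).}
Extend $X$ to a $(t,t)$-net $Z$ with $t=\min(2q,t_0)$. By (a), $v_Z(x)\ge ct^\nu$ for all $x\in Z$. Proposition \ref{eigen}(a) gives
$$\lambda_{\min}(K_X)\ge\lambda_{\min}(K_Z)\ge cq^{2\nu},$$
which is (b). Proposition \ref{eigen}(b) with $r=2\sigma$ then gives (d).

\smallskip
\noindent{\em Step 4: part (c).}
We first prove a zeros lemma for the native space: if $u\in\N$ vanishes on $X$, then
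\begin{equation}\label{nativezeros}
\|u\|_{H^s}\le Ch^{\sigma-s}\|u\|_{\N},\qquad0\le s<\sigma .
\end{equation}
Put $\tau_l=2^{-l}\kappa h$, and let $Z_0\subset X$ be a $(\tau_0,2\tau_0)$-net. For $l\ge1$, extend $Z_{l-1}$ to a $(\tau_l,\tau_l)$-net $Z_l$. Let $u_l=I_{Z_l}u$. Then $u_0=0$, and $u_l\to u$ uniformly by (a).

Fix $l\ge1$, let $J=Z_l\setminus Z_{l-1}$, and let $M=(G_{Z_{l-1}}(y,y'))_{y,y'\in J}$. For $S\subset J$ and $a\in\R^S$, the function $\sum_{y\in S}a_yG_{Z_{l-1}}(\cdot,y)$ lies in $V_{Z_{l-1}\cup S}$. Its values are $0$ on $Z_{l-1}$, $M_{S,S}a$ on $S$, and $M_{J\setminus S,S}a$ on $J\setminus S$. By Lemma \ref{stability}(b), $\|M_{J\setminus S,S}\|\le\Lambda\|M_{S,S}\|$. Lemma \ref{paving} and part (a) give $\|M\|\le C\tau_l^{2\nu}$.

Since $u-u_{l-1}$ belongs to the space with reproducing kernel $G_{Z_{l-1}}$, we obtain
$$\|u_l-u_{l-1}\|_{\ell_2(Z_l)}=\|u-u_{l-1}\|_{\ell_2(J)}\le\|M\|^{1/2}\|u-u_{l-1}\|_{\N}\le C\tau_l^\nu\|u\|_{\N}.$$
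Lemma \ref{stability}(a) and interpolation between $L_2$ and $H^\sigma$ give
$$\|u_l-u_{l-1}\|_{H^s}\le C\tau_l^{\sigma-s}\|u\|_{\N}.$$
Summing over $l$ proves (\ref{nativezeros}).

What remains is Schaback's argument \cite{Sch99}. For $u=f-I_Xf$, orthogonality and (\ref{nativezeros}) give
$$\|u\|_{\N}^2=\langle f,u\rangle_{\N}=\int_\Omega g\,u\,\dif y\le Ch^\sigma\|g\|_{L_2}\|u\|_{\N}.$$
Thus $\|u\|_{\N}\le Ch^\sigma\|g\|_{L_2}$, and a second use of (\ref{nativezeros}) proves (c).
\end{proof}

\begin{corollary}
Let $d\ge2$. A kernel satisfies Assumption \ref{A:all} for at most one $\sigma>d/2+1$. If its native space is $H^\tau$, the only possible value is $\sigma=\tau$.
\end{corollary}
\begin{proof}
By Theorem \ref{main}(a), $\max_xP_X(x)$ is comparable to $h^{\sigma-d/2}$, and this determines $\sigma$. If $\N=H^\tau$, the same maximum is comparable to $h^{\tau-d/2}$, by a bump function and the $L_\infty$ form of the zeros lemma \cite{ALT}.
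\end{proof}

So for the positive definite kernels of \cite{HR}, any bound for $I_X$ as an operator on $H^\sigma$, with $\sigma>\max(\tau,d/2+1)$ and $d\ge2$, must depend on more than the fill distance.

\begin{remark}
The conditions $d\ge2$ and $\sigma>d/2+1$ cannot both be dropped. On $[0,1]$, the kernel $1+\min(x,y)$ produces piecewise linear interpolants. These are bounded in $H^\sigma$, uniformly in the sites, for every $\frac12<\sigma\le1$, and they converge with order $2$ for smooth compactly supported targets. We have not settled the cases in which only one of the two conditions fails, although Theorem \ref{barrier} gives a finite saturation order there. Nor do we claim that Assumption \ref{A:all} implies $\N=H^\sigma$. What (\ref{nativezeros}) shows is that $\N\subset H^s$ for every $s<\sigma$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALT}
R.~Arcang\'eli, M.~C. L\'opez de Silanes, and J.~J. Torrens, \emph{An extension of a bound for functions in Sobolev spaces, with applications to $(m,s)$-spline interpolation and smoothing}, Numer. Math. \textbf{107} (2007), 181--211.

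\bibitem{DS}
S.~De~Marchi and R.~Schaback, \emph{Stability of kernel-based interpolation}, Adv. Comput. Math. \textbf{32} (2010), 155--161.

\bibitem{FW}
B.~Fornberg and G.~Wright, \emph{Stable computation of multiquadric interpolants for all values of the shape parameter}, Comput. Math. Appl. \textbf{48} (2004), 853--867.

\bibitem{HMNW}
T.~Hangelbroek, W.~Madych, F.~J. Narcowich, and J.~D. Ward, \emph{Cardinal interpolation with Gaussian kernels}, J. Fourier Anal. Appl. \textbf{18} (2012), 67--86.

\bibitem{HR}
T.~Hangelbroek and C.~Rieger, \emph{Extending error bounds for radial basis function interpolation to measuring the error in higher order Sobolev norms}, arXiv:2302.07306.

\bibitem{HRW}
T.~Hangelbroek, C.~Rieger, and G.~B. Wright, \emph{Kernel approximation beyond the native space -- with applications to approximation on manifolds}, arXiv:2606.28564.

\bibitem{James}
R.~C. James, \emph{Some self-dual properties of normed linear spaces}, Symposium on Infinite-Dimensional Topology, Ann. of Math. Stud., vol.~69, Princeton University Press, 1972, pp.~159--175.

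\bibitem{KSW}
T.~Karvonen, G.~Santin, and T.~Wenzel, \emph{General superconvergence for kernel-based approximation}, arXiv:2505.11435.

\bibitem{MSS}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava, \emph{Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. (2) \textbf{182} (2015), 327--350.

\bibitem{NWW05}
F.~J. Narcowich, J.~D. Ward, and H.~Wendland, \emph{Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting}, Math. Comp. \textbf{74} (2005), 743--763.

\bibitem{NWW06}
F.~J. Narcowich, J.~D. Ward, and H.~Wendland, \emph{Sobolev error estimates and a Bernstein inequality for scattered data interpolation via radial basis functions}, Constr. Approx. \textbf{24} (2006), 175--186.

\bibitem{Sch95}
R.~Schaback, \emph{Error estimates and condition numbers for radial basis function interpolation}, Adv. Comput. Math. \textbf{3} (1995), 251--264.

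\bibitem{Sch99}
R.~Schaback, \emph{Improved error bounds for scattered data interpolation by radial basis functions}, Math. Comp. \textbf{68} (1999), 201--216.

\bibitem{Sch22}
R.~Schaback, \emph{Small errors imply large instabilities}, arXiv:2203.04593.

\bibitem{SW}
R.~Schaback and H.~Wendland, \emph{Inverse and saturation theorems for radial basis function interpolation}, Math. Comp. \textbf{71} (2002), 669--681.

\bibitem{Stein}
E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Wend}
H.~Wendland, \emph{Scattered data approximation}, Cambridge University Press, 2005.

\bibitem{Wenzel}
T.~Wenzel, \emph{Sharp inverse statements for kernel approximation: Superconvergence and saturation}, arXiv:2601.01808.

\end{thebibliography}

\end{document}
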